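# Time-optimal quantum state engineering by two-valued modulation in multilevel atomic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that flipping the sign of one far-detuned laser field prepares any superposition of $n$ excited levels with unit fidelity, and we determine the shortest time in which all such states can be reached in the large-detuning limit. For generic detunings, this time exceeds the transfer time to the most weakly coupled level by a factor of at most $2/\sqrt\pi\approx1.13$, however large $n$ is. The constant is the best possible. For an equal superposition of equally coupled levels we give the optimal waveform in closed form. It is faster than every succession of periodic modulations by a factor that grows as $\sqrt{\pi n}/2$. We apply the method to Rydberg states, extend it to arbitrary gates, and give an error bound at finite field strength.

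## 1. Introduction

Many tasks in quantum information processing call for a prescribed superposition of several atomic levels. The peak amplitude of the driving field is limited, and the atom decoheres while it is being driven. It is therefore important to know how fast one field of bounded amplitude can prepare such a state, and how simple its waveform can be.

Square-wave driving is a particularly simple choice. Shi, Ran, Shen, Xia and Yi [1] found that periodic two-step modulation drives a multilevel atom even when all detunings are large. Their approximate effective Hamiltonian couples the ground state to one dressed level, selected by the period, and the scheme fails at certain odd ratios of the dressed energies. Exact solutions for periodic $N$-step driving were later obtained for two levels [2]. Chambrion [3] proved error bounds for a general periodic field resonant with one transition. Time-optimal bang-bang fields are known for two levels [4], and have recently been adapted numerically to qubit gates in a multilevel circuit [5]. For many levels and unbounded amplitude, recent upper bounds on the control time use one transition after another, and going beyond such sequential routing is left open [6].

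In this work we keep the two field values of Ref. [1] but let the flips be aperiodic. We obtain an effective Hamiltonian that couples the ground state to any chosen superposition, and we show that the remaining error can be removed exactly. The main result, Eq. (15), gives the worst-case minimum preparation time for an arbitrary level structure. For generic levels it is bounded independently of $n$, Eq. (18), whereas periodic modulations need a time of order $\sqrt n$, Eq. (20). For an arbitrary pattern of couplings and generic levels, the minimum time of every gate is within a factor 3 of that for independently tunable resonant fields of the same total power.

Several of our tools are established ones. The averaged control system is taken from Bombrun and Pomet [7], who treat a single fast phase. Signs of trigonometric sums are the classical extremals of the moment problem [8], and related extremals occur in the design of phase gratings [9]. The connection between moment inequalities and the Fourier coefficients of bounded functions comes from the theory of lacunary series [10]. Topological arguments for exact control are standard [11]. To our knowledge, the resulting control times and their sharp constants are new.

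## 2. Two-valued modulation in general multilevel system

Consider $d=n+1$ levels with the rotating-frame Hamiltonian ($\hbar=1$)

$$H(t)=H_s+\Omega\,u(t)V,\qquad H_s=\sum_{k=0}^{n}\xi_k|k\rangle\langle k|,\qquad \xi_0=0,\qquad |u(t)|\le1. \tag{1}$$

The static part $H_s$ contains the detunings and all unmodulated fields, so the $|k\rangle$ are dressed levels. The Hermitian matrix $V$ has zero diagonal, and we call $\{j,k\}$ a *link* if $V_{jk}\ne0$. We assume that the links connect all levels and that their frequencies $|\xi_j-\xi_k|$ are nonzero and distinct. The large-detuning limit is $\Omega\to0$ with $H_s$ and $V$ fixed. A waveform is *two-valued* if $u=\pm1$ with finitely many flips.

In the interaction picture the Hamiltonian is $\Omega u(t)V(t)$, where $V(t)=e^{iH_st}Ve^{-iH_st}$. We put $t=0$ at the end of the pulse, so the final state is the same in both pictures. For $U\in SU(d)$, let $T(U)$ be the infimum of the durations of two-valued waveforms whose evolution operator is exactly $U$. For a state $\psi$, let $T(\psi)$ be the infimum of $T(U)$ over all $U$ with $U|0\rangle\propto|\psi\rangle$.

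Write $v=\|V\|$, and let $X_I$ be the average of $u(t)V(t)$ over a time window $I$ of length $L$. The evolution operator $U_I$ on this window and $e^{-i\Omega LX_I}$ each differ from $1-i\Omega LX_I$ by at most $(\Omega Lv)^2/2$. Hence

$$\|U_I-e^{-i\Omega LX_I}\|\le(\Omega Lv)^2. \tag{2}$$

We first find which averages are attainable. The closure of the curve $(e^{i\xi_1t},\dots,e^{i\xi_nt})$ is a connected torus. By the Kronecker–Weyl theorem, the window averages of a continuous function on this torus converge to its Haar integral as $L\to\infty$, uniformly in the position of the window. We denote this mean by $\mathsf M$.

Let $E$ be the real space of Hermitian matrices supported on the links, with inner product $(A,B)=\frac12\mathrm{Tr}\,AB$. For $A\in E$ define

$$f_A(t)=(A,V(t))=\sum_{j>k}\mathrm{Re}\big[A_{jk}^*V_{jk}e^{i(\xi_j-\xi_k)t}\big],\qquad N(A)=\mathsf M|f_A|. \tag{3}$$

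Since the link frequencies are nonzero and distinct, $N$ is a norm. Its dual unit ball is

$$K=\{X\in E:\ (A,X)\le N(A)\ \text{for all }A\in E\}. \tag{4}$$

Given a nonzero direction $Z\in E$, we solve a convex minimization problem and take the sign of its solution:

$$r=\min_{(A,Z)=1}N(A),\qquad u(t)=\mathrm{sgn}\,f_A(t)\quad\text{for a minimizer }A. \tag{5}$$

Then $X=rZ$ lies on the boundary $\partial K$, and $(A,X)=N(A)$. The waveform has finitely many flips in any finite time, because $f_A$ is analytic and not identically zero.

To compute its average, take any $B\in E$ and $h>0$. Convexity of the absolute value gives

$$\frac{|f_A|-|f_{A-hB}|}{h}\le u f_B\le\frac{|f_{A+hB}|-|f_A|}{h}. \tag{6}$$

The means of the two outer expressions enclose $(B,X)$, since $N(A\pm hB)\ge N(A)\pm h(B,X)$. These means differ by $2\mathsf M\max(|f_B|-|f_A|/h,\,0)$. The difference tends to zero as $h\to0$, because a nonzero trigonometric polynomial vanishes only on a null set of the torus. Thus $\epsilon_L=\sup_I\|X_I-X\|$ tends to zero as $L\to\infty$.

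Run this waveform for a time $s/\Omega$. Summing Eq. (2) over the full windows, and bounding the last incomplete window directly, we obtain

$$\|U-e^{-isX}\|\le s(\epsilon_L+\Omega Lv^2)+2\Omega Lv. \tag{7}$$

With $L\propto\Omega^{-1/2}$, the right side vanishes as $\Omega\to0$, uniformly in the starting time and for bounded $s$. Therefore every $\Omega X$ with $X\in\partial K$ is the effective Hamiltonian of a two-valued waveform.

Next we remove the error in Eq. (7). Call a finite product $\prod_je^{-is_jX_j}$, with $X_j\in\partial K$ and $s_j\ge0$, a *sequence* of length $\sum_js_j$. Let $D(U)$ be the infimum of the lengths of sequences equal to $U$, and let $D(\psi)$ be the infimum of $D(U)$ over $U|0\rangle\propto|\psi\rangle$. The function $D$ is subadditive, and $D(U^\dagger)=D(U)$ because $K=-K$.

Fix $\eta>0$ and put $\sigma=\eta/[3(d^2-1)]$. Consider the matrices $PXP^\dagger$, where $X\in\partial K$ and $P$ is a sequence of length at most $\sigma$. Their real span contains their derivatives with respect to the $s_j$ at zero, hence all nested commutators $i[\cdot,\cdot]$ of elements of $E$. The two Pauli matrices of a link generate the third, and commutators along a path couple its two ends. The span therefore consists of all traceless Hermitian matrices. Choose a basis $Y_j=P_jX_jP_j^\dagger$ and define, for $|y|<\sigma$,

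$$G(y)=\prod_{j=1}^{d^2-1}P_j\,e^{-i(\sigma+y_j)X_j/2}\,e^{i(\sigma-y_j)X_j/2}\,P_j^\dagger=\prod_{j=1}^{d^2-1}e^{-iy_jY_j}. \tag{8}$$

This is a sequence whose length is at most $\eta$ and does not depend on $y$. By the inverse function theorem, $G$ maps some ball $|y|<2\rho$ diffeomorphically onto an open subset of $SU(d)$.

Let $G_\Omega(y)$ be the true evolution operator when each factor is run with its waveform (5). It is continuous in $y$, which only moves the instants at which one waveform gives way to the next. By Eq. (7) it converges uniformly to $G$. For small $\Omega$, the map $\Phi=G^{-1}\circ G_\Omega$ thus satisfies $|\Phi(y)-y|\le\rho/2$ on the ball $|y|\le\rho$.

If $|z|<\rho/2$, then $y\mapsto z+y-\Phi(y)$ sends this ball into itself. Brouwer's theorem gives a fixed point, at which $G_\Omega(y)=G(z)$. So there is an open neighbourhood $\mathcal O$ of the identity on which $D\le\eta$, and for small $\Omega$ every element of $\mathcal O$ is realized exactly in a fixed time of at most $\eta/\Omega$. The starting time is arbitrary. Since $\mathcal O$ generates the compact connected group $SU(d)$, the function $D$ is finite, bounded and continuous.

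For an upper bound on $T(U)$, take a compact neighbourhood $\mathcal O'\subset\mathcal O$ of the identity, and cover $SU(d)$ by finitely many sets $\mathcal O'U_j$. For each $U_j$ fix a sequence of length at most $D(U_j)+\eta$. Running it produces an operator $\tilde U_j$ that tends to $U_j$. For small $\Omega$ and all $U\in\mathcal O'U_j$, the remainder $U\tilde U_j^\dagger$ lies in $\mathcal O$ and can be supplied exactly. As $D(U_j)\le D(U)+\eta$, we find $\Omega T(U)\le D(U)+3\eta$.

For a lower bound, let any measurable $|u|\le1$ realize $U$ in time $T$. We may assume $\Omega T\le\max D$. By compactness of the unit sphere of $N$, we can fix $L$ so that every window average of every $|f_A|$ is at most $(1+\eta)N(A)$. Then $X_I\in(1+\eta)K$ for all windows. By Eq. (2), $U$ is within $\Omega Lv(\Omega Tv+1)$ of a sequence $P$ of length at most $(1+\eta)\Omega T$. For small $\Omega$ we have $UP^\dagger\in\mathcal O$, so $D(U)\le(1+\eta)\Omega T+\eta$.

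Since $\eta$ is arbitrary, we conclude that, uniformly in the target,

$$\lim_{\Omega\to0}\Omega T(U)=D(U),\qquad\lim_{\Omega\to0}\Omega T(\psi)=D(\psi). \tag{9}$$

*Two-valued modulation reaches every target exactly, and no waveform with $|u|\le1$ is asymptotically faster.*

We now evaluate these times when the modulated laser couples the ground state to an excited manifold. This covers the modulation $\{\Omega_1,-\Omega_1\}$ in all the single-atom examples of Ref. [1]. For a vector $b$ in the excited manifold, write $\hat b=|b\rangle\langle0|+|0\rangle\langle b|$. Then

$$V=\hat g,\qquad f_{\hat b}=\mathrm{Re}\,F_b,\qquad F_b(t)=\langle b|e^{iH_st}|g\rangle=\sum_{k=1}^nb_k^*g_ke^{i\xi_kt}. \tag{10}$$

After dark states are discarded, all $g_k$ are nonzero and $\xi_1,\dots,\xi_n$ are distinct. We assume that, for integers $l_k$,

$$\sum_{k=1}^nl_k\xi_k=0\quad\Longrightarrow\quad\sum_{k=1}^nl_k=0. \tag{11}$$

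A change of laser frequency shifts $\xi_1,\dots,\xi_n$ equally. Condition (11) therefore holds in every atom for all but countably many laser frequencies. It implies our assumption on the link frequencies. It also implies that the torus contains every point $(e^{i\chi},\dots,e^{i\chi})$, and averaging over $\chi$ gives

$$N(\hat b)=\frac2\pi\,m(b),\qquad m(b)=\mathsf M|F_b|. \tag{12}$$

Let $\phi$ be any normalized superposition of excited levels, and take $Z=\hat\phi$ in Eq. (5). The waveform $u=\mathrm{sgn}\,\mathrm{Re}\,F_b$, with $b$ the minimizer below, has the effective Hamiltonian

$$H_{\rm eff}=\frac{2\Omega}{\pi}R(\phi)\big(|\phi\rangle\langle0|+|0\rangle\langle\phi|\big),\qquad R(\phi)=\min_{\mathrm{Re}\langle b|\phi\rangle=1}m(b). \tag{13}$$

The atom thus performs Rabi oscillations between $|0\rangle$ and $|\phi\rangle$.

Conversely, every $\hat w\in K$ satisfies $|\langle\phi|w\rangle|\le2m(\phi)/\pi$, as one sees by taking $b=e^{i\chi}\phi$ in Eqs. (4) and (12). Along any sequence, the overlap $p=|\langle\phi|\psi\rangle|$ obeys

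$$|dp/ds|\le|\langle\phi|w\rangle|\,|\langle0|\psi\rangle|\le|\langle\phi|w\rangle|\sqrt{1-p^2}.$$

Hence $\arcsin p$ grows at a rate of at most $2m(\phi)/\pi$. It must reach $\pi/2$, and together with Eq. (13) this yields

$$\frac{\pi^2}{4m(\phi)}\le D(\phi)\le\frac{\pi^2}{4R(\phi)}. \tag{14}$$

Let $\mu$ be the minimum of $m$ over unit vectors. The constraint in Eq. (13) forces $\|b\|\ge1$, so $R(\phi)\ge\mu$ for every $\phi$. A state with a ground-state component needs a smaller rotation angle and obeys the same upper bound $\pi^2/(4\mu)$. At a minimizer of $m$, the lower bound in Eq. (14) also equals $\pi^2/(4\mu)$. We arrive at the main result. *For every level structure satisfying Eq. (11),*

$$\boxed{\ \lim_{\Omega\to0}\ \Omega\sup_\psi T(\psi)=\frac{\pi^2}{4\mu},\qquad\mu=\min_{\|b\|=1}\mathsf M\,\big|\langle b|e^{iH_st}|g\rangle\big|.\ } \tag{15}$$

The number $\mu$ depends on the couplings and on the splittings between excited levels, but not on the laser frequency.

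It remains to estimate $\mu$. Put $g_{\min}=\min_k|g_k|$ and $S=\sum_k|b_kg_k|^2$. A Fourier coefficient is bounded by the mean modulus, so $m(b)\ge\max_k|b_kg_k|$, with equality for a single level. Thus $g_{\min}/\sqrt n\le\mu\le g_{\min}$ in all cases.

For any average, Hölder's inequality gives

$$\langle|f|\rangle\ge\langle|f|^2\rangle^{3/2}\big/\langle|f|^4\rangle^{1/2}. \tag{16}$$

If the splittings $\xi_j-\xi_k$ ($j\ne k$) of the excited levels are all distinct, then $\mathsf M|F_b|^2=S$ and $\mathsf M|F_b|^4=2S^2-\sum_k|b_kg_k|^4$. This mild condition already gives $\mu\ge g_{\min}/\sqrt2$, independently of $n$.

We call the levels *generic* if $\xi_1,\dots,\xi_n$ are linearly independent over the rationals. Under $\mathsf M$, the factors $e^{i\xi_kt}$ are then independent uniform phases $\zeta_k$. Sawa's inequality [12] states that, for all complex $a_k$,

$$\mathbb E\Big|\sum_ka_k\zeta_k\Big|\ge\frac{\sqrt\pi}{2}\Big(\sum_k|a_k|^2\Big)^{1/2}. \tag{17}$$

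Therefore, *for any number of generic levels,*

$$\frac{\pi^2}{4g_{\min}}\le\lim_{\Omega\to0}\Omega\sup_\psi T(\psi)\le\frac{\pi^{3/2}}{2g_{\min}}. \tag{18}$$

The two constants are about $2.467$ and $2.784$, and their ratio is $2/\sqrt\pi$.

Finally, take generic levels with $|g_k|=g_0$, and a target with $|\phi_k|=1/\sqrt n$ and arbitrary phases. Let $W_n=\mathbb E|\zeta_1+\dots+\zeta_n|$ be the mean distance of a planar random walk after $n$ unit steps. Here $m(b)$ is a convex symmetric function of the moduli $|b_k|$. Averaging over permutations gives $m(b)\ge g_0W_n\sum_k|b_k|/n$. The constraint in Eq. (13) forces $\sum_k|b_k|\ge\sqrt n$, so $b=\phi$ is a minimizer and the bounds (14) coincide. The optimal waveform and time are

$$u(t)=\mathrm{sgn}\,\mathrm{Re}\sum_k\phi_k^*g_ke^{i\xi_kt},\qquad D(\phi)=\frac{\pi^2\sqrt n}{4g_0W_n}. \tag{19}$$

By the central limit theorem and the bounded second moment, $W_n/\sqrt n\to\sqrt\pi/2$. The upper constant in Eq. (18) is thus the best possible.

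For comparison, consider any fixed finite succession of periodic waveforms, with two steps or more. A periodic waveform has a nonzero mean against $e^{i\xi_kt}$ only if $\xi_k$ is one of its harmonics. For generic levels this happens for at most one $k$. Equation (7) then applies with $X=\hat w$, where $w=w_k|k\rangle$ and $|w_k|\le2g_0/\pi$. So $|\langle\phi|w\rangle|\le2g_0/(\pi\sqrt n)$. By the overlap argument above, a fidelity tending to one requires

$$\liminf_{\Omega\to0}\Omega T_{\rm periodic}\ge\frac{\pi^2\sqrt n}{4g_0}=W_n\,D(\phi). \tag{20}$$

*The waveform (19) is faster than every such succession by at least the factor $W_n$.* The first values are $W_2=4/\pi$, $W_3\approx1.57$ and $W_4\approx1.80$ [13], and $W_n\sim\sqrt{\pi n}/2$.

## 3. Applications in Rydberg systems

We begin with the transfer to a single dressed level $|k\rangle$. Since $m(b)\ge|b_kg_k|$, we have $R=m=|g_k|$ and $D=\pi^2/(4|g_k|)$. The waveform is a square wave of half-period $\pi/|\xi_k|$. Thus, under condition (11), the two-step modulation of Ref. [1] is asymptotically time-optimal for this target.

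That scheme fails in a three-level atom when $\xi_2=\kappa\xi_1$ with odd $\kappa\ge3$, because a harmonic of the square wave drives the unwanted level. Equation (9) still applies, and harmonic elimination [14] gives an explicit remedy. Start from $\mathrm{sgn}\sin\xi_1t$, and reverse its sign whenever $\xi_1t$ is within $\beta=\pi/(3\kappa)$ of a multiple of $\pi$. The sine coefficient of odd order $j$ becomes $4(2\cos j\beta-1)/(\pi j)$, which vanishes at $j=\kappa$. Only level $|1\rangle$ is driven, with

$$|\Omega_{\rm eff}|=\frac{2\Omega|g_1|}{\pi}\Big(2\cos\frac{\pi}{3\kappa}-1\Big). \tag{21}$$

Complete transfer is restored at more than 87% of the usual rate.

The second application is a superposition of two Rydberg states $|r\rangle$ and $|r'\rangle$, coupled by a resonant microwave field of strength $\Omega_m$. Let the laser couple $|0\rangle$ to $|r\rangle$ with strength $\Omega$ and detuning $\Delta$, where $\Delta/\Omega_m$ is irrational. Then $\xi_\pm=\Delta\pm\Omega_m$ and $g_\pm=1/\sqrt2$. The target $\cos\vartheta|r\rangle+i\sin\vartheta|r'\rangle$ has equal weights on the two dressed levels, and $F_\phi=e^{i\Delta t}\cos(\Omega_mt-\vartheta)$. Equation (19) becomes

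$$u(t)=\mathrm{sgn}(\cos\Delta t)\;\mathrm{sgn}\big(\cos(\Omega_mt-\vartheta)\big),\qquad D=\frac{\pi^3}{8}\approx3.88. \tag{22}$$

The optimal waveform is the product of two square waves, whereas periodic modulations need at least $\pi^2/2\approx4.93$. The mixing angle is set by a delay of one square wave. In Ref. [1] it is fixed by the strength and detuning of the microwave field.

The third application is a wave packet in a finite Rydberg series, $\xi_k=\Delta-\mathrm{Ry}/(k+\nu)^2$, where $\nu$ includes the quantum defect. Each nontrivial integer combination of the $\xi_k$ is a nonzero rational function of $\nu$, because the poles are distinct. The levels are therefore generic for all but countably many $\nu$. The constraint in Eq. (13) and the Cauchy–Schwarz inequality give $S\sum_k|\phi_k/g_k|^2\ge1$. With Eqs. (14) and (17), every wave packet satisfies

$$D(\phi)\le\frac{\pi^{3/2}}{2}\Big(\sum_k\frac{|\phi_k|^2}{|g_k|^2}\Big)^{1/2}. \tag{23}$$

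Some condition on the splittings is necessary for such a bound. Consider an ideal Stark ladder, with $\xi_k=\Delta+k\omega$, irrational $\Delta/\omega$ and $|g_k|=g_0$. The Fejér kernel of order $q=\lceil n/2\rceil$ has the $2q-1\le n$ coefficients $1-|j|/q$, $|j|<q$. Its mean modulus is 1, and its squared coefficients sum to $(2q^2+1)/(3q)\ge n/3$. Choosing $b$ so that $|F_b|$ is proportional to this kernel gives $\mu\le g_0\sqrt{3/n}$. Hence

$$\frac{\pi^2\sqrt n}{4\sqrt3\,g_0}\le\lim_{\Omega\to0}\Omega\sup_\psi T(\psi)\le\frac{\pi^2\sqrt n}{4g_0}. \tag{24}$$

In an equally spaced manifold, no waveform avoids the factor $\sqrt n$ for the hardest target.

## 4. Implementation of arbitrary gates in multilevel system

We now allow any connected pattern of links, with generic levels. This includes the two-atom blockade ladder of Ref. [1]. For $X\in E$ define

$$\|X\|_V^2=2\sum_{\text{links}}|X_{jk}/V_{jk}|^2, \tag{25}$$

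and let $\ell(U)$ be defined like $D(U)$, with $K$ replaced by the unit ball of this norm.

A resonant tone of amplitude $2|X_{jk}/V_{jk}|$ on each link produces the average $X$, and the mean square of the total field is $\|X\|_V^2$. Thus $\ell(U)/\Omega$ is the minimum time, in the rotating-wave approximation, for independent tones with the same total power as our field and no limit on their peak amplitude. Problems of this type are studied in Ref. [15].

Put $a_{jk}=A_{jk}^*V_{jk}$ and $|a|^2=\sum_{j,k}|a_{jk}|^2$. Under $\mathsf M$, the function $2f_A$ is distributed as $Q=\sum_{j\ne k}a_{jk}\zeta_j\zeta_k^*$, with independent uniform phases $\zeta_0,\dots,\zeta_n$. Clearly $\mathbb EQ^2=|a|^2$.

A term of $Q^4$ has nonzero mean only if its four second indices are a permutation of its four first indices. Permutations with a fixed point contribute nothing, since $a_{jj}=0$. There remain three double transpositions and six four-cycles. With the symmetric matrix $C_{jk}=|a_{jk}|$, this gives

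$$\mathbb EQ^4\le3(\mathrm{Tr}\,C^2)^2+6\,\mathrm{Tr}\,C^4\le9|a|^4. \tag{26}$$

By Eq. (16) and the Cauchy–Schwarz inequality, $|a|/6\le N(A)\le|a|/2$. The maximum of $(A,X)$ over $\|X\|_V\le1$ is $|a|/2$. Hence $K$ lies between the balls of radii $1/3$ and $1$. Consequently, *for every gate, every connected pattern of links and every number of generic levels,*

$$\ell(U)\le D(U)\le3\,\ell(U). \tag{27}$$

If the links form a tree, their phases $\zeta_j\zeta_k^*$ are themselves independent and uniform. Then $N(A)=\frac2\pi\mathbb E|\sum_{j>k}a_{jk}\zeta_j\zeta_k^*|$, which by Eq. (17) lies between $|a|/\sqrt{2\pi}$ and $\sqrt2|a|/\pi$. The bounds improve to

$$\frac{\pi}{2\sqrt2}\,\ell(U)\le D(U)\le\sqrt{\frac\pi2}\;\ell(U), \tag{28}$$

with constants of about $1.11$ and $1.25$.

We can also find how the worst gate time grows with $d$. Let $g_{\min}$ and $g_{\max}$ be the extreme values of $|V_{jk}|$ on the links. Consider first the coupling (10), and use the Householder construction of Ref. [16]. By Eq. (13), a rotation $e^{-i\theta\hat\phi}$ costs a length of at most $\theta\pi/(2\mu)$. Two rotations by $\pi/2$, with vectors $\phi$ and $e^{i\gamma}\phi$, multiply $|\phi\rangle$ by $-e^{i\gamma}$ and $|0\rangle$ by $-e^{-i\gamma}$. They leave all orthogonal states unchanged.

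Given $U$, one rotation by at most $\pi/2$ reproduces $U|0\rangle$ up to a phase. What remains is block diagonal with determinant 1. It is therefore a product of $n$ of the phase gates just described, one for each excited eigenvector. The total angle is at most $(n+\frac12)\pi$.

For a lower bound take a traceless gate, such as a cyclic shift of the levels with any global phase. The trace norm of $U-1$ is at least $|\mathrm{Tr}(U-1)|=d$. Every $\hat w\in K$ satisfies $\|w\|^2\le N(\hat w)\le2g_{\max}\|w\|/\pi$, so its trace norm $2\|w\|$ is at most $4g_{\max}/\pi$. Together these estimates give

$$\frac{\pi d}{4g_{\max}}\le\max_UD(U)\le\frac{(2d-1)\pi^{3/2}}{2g_{\min}}. \tag{29}$$

Suppose instead that every pair of levels is linked, and identify gates that differ by a global phase. Write $U=e^{-iZ}$, where $Z$ is traceless with Hilbert–Schmidt norm at most $\pi\sqrt d$. Split $Z$ into its diagonal part $Z_0$ and its off-diagonal part $Z_1$. Then $e^{iZ_0}U$ is generated over $0\le s\le1$ by $e^{isZ_0}Z_1e^{-isZ_0}$, so its $\ell$-length is at most $\pi\sqrt d/g_{\min}$.

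The diagonal gate $e^{-iZ_0}$ is a product of phase gates on the pairs $\{k-1,k\}$. These fall into two layers of disjoint pairs. Driving the pairs of one layer simultaneously costs at most $\pi\sqrt d/g_{\min}$. Thus $\ell(U)\le3\pi\sqrt d/g_{\min}$.

Conversely, a traceless gate has $\|U-1\|_{\rm HS}=\sqrt{2d}$, and $\|X\|_{\rm HS}\le g_{\max}\|X\|_V$. Equation (27) now yields

$$\frac{\sqrt{2d}}{g_{\max}}\le\max_UD(U)\le\frac{9\pi\sqrt d}{g_{\min}}. \tag{30}$$

Periodic modulations drive only one link at a time, so their generators again have trace norm at most $4g_{\max}/\pi$. They need a length of at least $\pi d/(4g_{\max})$ for a traceless gate. For comparable couplings, two-valued modulation therefore gains a factor of order $\sqrt d$ or more, and its scaling is optimal.

## 5. Robustness against perturbation of control parameters

Rational independence cannot be checked in an experiment, and the limits above do not say how weak the field must be. For the coupling (10), we now derive a bound at finite $\Omega$ under a condition that is stable against small level shifts. Assume that the $2n^2+1$ numbers

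$$0,\qquad\pm(\xi_j+\xi_k)\ \ (j\le k),\qquad\xi_j-\xi_k\ \ (j\ne k),\qquad1\le j,k\le n,$$

are separated from each other by at least $\delta$. These are the frequencies of $f^2$, where $f=\mathrm{Re}\,F_b$. The frequencies $\pm\xi_k$ of $f$ are then also separated by $\delta$. Expanding the powers gives $\mathsf Mf^2=S/2$ and $\mathsf Mf^4=\frac34S^2-\frac38\sum_k|b_kg_k|^4$.

The Montgomery–Vaughan theorem [17] states that, for $\delta$-separated frequencies $\lambda_j$, the average of $|\sum_jc_je^{i\lambda_jt}|^2$ over any window of length $L$ lies between $(1\mp2\pi/(\delta L))\sum_j|c_j|^2$. Take $L=16\pi/\delta$ and apply it to $f$ and $f^2$. By Eq. (16), every window satisfies

$$\langle|f|\rangle_I\ge\frac{(7S/16)^{3/2}}{(27S^2/32)^{1/2}}\ge0.3\,g_{\min}\|b\|. \tag{31}$$

On each window, minimize $\langle|f|\rangle_I$ subject to $\mathrm{Re}\langle b|\phi\rangle=1$. Call the minimum $r_I$, and use $u=\mathrm{sgn}f$ for the minimizer. Since $f$ has finitely many zeros in $I$, the objective is differentiable there, with gradient $\langle u\,e^{iH_st}g\rangle_I$. The Lagrange condition and homogeneity show that this gradient is $r_I\phi$. Thus $X_I=r_I\hat\phi$ exactly, with $0.3g_{\min}\le r_I\le v=\|g\|$.

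Count the windows backward from $t=0$, and use as many as possible while $\Omega L\sum_Ir_I\le\pi/2$. Then $\Omega T\le\pi/(0.6g_{\min})$. The $X_I$ commute, and the total angle falls short of $\pi/2$ by less than $\Omega Lv$. By Eq. (2), the error in the final state is at most $\Omega Lv(\Omega Tv+1)$. Therefore, *for every $\Omega$, every $n$ and every excited target $\phi$,*

$$T\le\frac{5.3}{\Omega g_{\min}},\qquad\big\|U|0\rangle+i|\phi\rangle\big\|\le\frac{320\,\Omega\|g\|^2}{g_{\min}\,\delta}. \tag{32}$$

No correction stage is used here, and the infidelity is at most the square of the second bound. For equal couplings, a duration independent of $n$ is guaranteed once $n\Omega g_0/\delta$ is small. We have not optimized these constants.

We turn to imperfections of the field, for the waveform of Eq. (13) in the limit $\Omega\to0$. A constant offset of $u$ leaves $H_{\rm eff}$ unchanged, because $\mathsf M\,V(t)=0$. If the edges are rounded by a linear filter with an integrable impulse response, each component of the effective coupling is multiplied by the filter's response at the corresponding frequency. When these factors are known and nonzero, they can be absorbed into the $g_k$ before the waveform is designed.

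A relative amplitude error $\varepsilon$ changes the rotation angle but not the superposition, so the fidelity is $\cos^2(\pi\varepsilon/2)$. Since $R(e^{i\chi}\phi)=R(\phi)$, the phase of the effective field is free, and composite sequences [18] can suppress this error further.

The level positions must be known. By Duhamel's formula, an error $\delta H_s$ changes the final state by at most $\|\delta H_s\|T$. The shorter duration in Eq. (19) reduces this bound by the factor $W_n$ relative to periodic modulation.

## 6. Conclusion

We have shown that the two field values of two-step modulation suffice to reach every state and gate exactly, and asymptotically as fast as any field of the same peak amplitude. For a laser that couples the ground state to an excited manifold, Eq. (15) gives the worst-case preparation time. With generic levels, the hardest superposition takes at most 13% longer than the slowest single transition. With equally spaced levels, it takes longer by a factor of order $\sqrt n$. For generic levels and comparable couplings, the worst gate time is of order $d$ for this coupling and of order $\sqrt d$ when all pairs of levels are linked.

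The sharp constants refer to the large-detuning limit at fixed $n$, and spontaneous decay is not included. The stage that makes the result exact is obtained by an existence argument, whereas the waveforms of Eqs. (13), (19) and (32) are explicit or follow from convex minimization. The minimum time in a strong field remains open.

## References

1. Z.-C. Shi, D. Ran, L.-T. Shen, Y. Xia, and X. X. Yi, "Quantum state engineering by periodical two-step modulation in atomic system," arXiv:1812.09508 (2018).
2. Z.-C. Shi, Y.-H. Chen, W. Qin, Y. Xia, X. X. Yi, S.-B. Zheng, and F. Nori, "Two-level systems with periodic $N$-step driving fields: Exact dynamics and quantum state manipulations," arXiv:2011.12473 (2020).
3. T. Chambrion, "Periodic excitations of bilinear quantum systems," Automatica **48**, 2040 (2012).
4. U. Boscain and P. Mason, "Time minimal trajectories for a spin 1/2 particle in a magnetic field," J. Math. Phys. **47**, 062101 (2006).
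5. V. Reparaz, S. Ferreyra, M. J. Sánchez, D. Domínguez, and L. Tosi, "Time-optimal quantum gates with bang-bang control in multilevel systems," arXiv:2608.16702 (2026).
6. T. Chambrion and C. Mendico, "Vanishing control times for single-input bilinear quantum systems under rapid drift spectral growth," arXiv:2611.12502 (2026); see also arXiv:2611.14091.
7. A. Bombrun and J.-B. Pomet, "The averaged control system of fast oscillating control systems," SIAM J. Control Optim. **51**, 2280 (2013).
8. M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (AMS, 1977).
9. F. Wyrowski, Opt. Lett. **16**, 1915 (1991); L. A. Romero and F. M. Dickey, J. Opt. Soc. Am. A **24**, 2280 (2007).
10. W. Rudin, "Trigonometric series with gaps," J. Math. Mech. **9**, 203 (1960).
11. M. Caponigro and M. Sigalotti, "Exact controllability in projections of the bilinear Schrödinger equation," SIAM J. Control Optim. **56**, 2901 (2018).
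12. J. Sawa, "The best constant in the Khintchine inequality for complex Steinhaus variables, the case $p=1$," Studia Math. **81**, 107 (1985); see also H. König, Israel J. Math. **203**, 23 (2014).
13. J. M. Borwein, D. Nuyens, A. Straub, and J. Wan, "Some arithmetic properties of short random walk integrals," Ramanujan J. **26**, 109 (2011).
14. H. S. Patel and R. G. Hoft, IEEE Trans. Ind. Appl. **IA-9**, 310 (1973).
15. U. Boscain, G. Charlot, J.-P. Gauthier, S. Guérin, and H.-R. Jauslin, "Optimal control in laser-induced population transfer for two- and three-level quantum systems," J. Math. Phys. **43**, 2107 (2002).
16. P. A. Ivanov, E. S. Kyoseva, and N. V. Vitanov, "Engineering of arbitrary U(N) transformations by quantum Householder reflections," Phys. Rev. A **74**, 022323 (2006).
17. H. L. Montgomery and R. C. Vaughan, "Hilbert's inequality," J. London Math. Soc. (2) **8**, 73 (1974).
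18. S. Wimperis, "Broadband, narrowband, and passband composite pulses for use in advanced NMR experiments," J. Magn. Reson. A **109**, 221 (1994).
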